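\documentclass[aps,twocolumn,10pt,pra]{revtex4-2}
\usepackage{amsfonts,amsmath,amssymb,mathtools,csquotes}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\dep}{\operatorname{dep}}
\allowdisplaybreaks

\begin{document}

\title{Local dual variational quantum eigensolver: Certified lower bounds on the ground-state energy with near-optimal accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual variational quantum eigensolver (dual-VQE) bounds the ground-state energy from below in the limit of an infinite penalty parameter, using one slack state as large as the whole system. Here we give a version for lattice Hamiltonians whose slack states act on at most $m$ sites each. Its objective function is a rigorous lower bound for every penalty parameter and at every stage of training. Our main result concerns its accuracy. For every finite-range spin Hamiltonian in $D$ dimensions, the optimum has an error per site of $O(m^{-2})$ for $D=1$, $O(m^{-1}\ln m)$ for $D=2$, and $O(m^{-1/(D-1)})$ for $D\geq3$. No spectral gap or translation invariance is assumed. The previous general guarantee for such local bounds, classical ones included, was $O(m^{-1/D})$. We also prove that these rates are optimal for intervals when $D=1$, optimal up to the logarithm when $D=2$, and optimal when $D\geq3$. On a chain of $n$ sites, a bound with error $\epsilon$ per site can thus be certified with $2^{O(1/\sqrt{\epsilon})}\,n\ln n$ shots. The proof rests on a dimension-independent inequality for splitting a Hamiltonian into two overlapping parts.
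\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The variational quantum eigensolver (VQE)~\cite{Peruzzo} approaches the ground-state energy $\lmin(H)$ of a Hamiltonian $H$ from above. Attaching an error bar to its output requires a lower bound as well. Westerheim \textit{et al.}~\cite{dualVQE} proposed dual-VQE for this purpose. They start from the semidefinite program (SDP)
\begin{equation}
\lmin(H)=\sup_{\eta\in\mathbb{R},\,W\geq0}\{\eta: H-\eta I=W\},
\end{equation}
write the slack variable $W$ as a multiple $\nu\omega(\theta)$ of a parametrized state, and maximize
\begin{equation}
\eta-c\left\Vert H-\eta I-\nu\omega(\theta)\right\Vert_2^2,
\label{eq:original}
\end{equation}
where $\Vert\cdot\Vert_2$ is the Hilbert--Schmidt norm. Their main theorem states that the supremum of~\eqref{eq:original} is at most $\lmin(H)$ in the limit $c\to\infty$. The size of the violation at finite $c$ is left open (see also~\cite{QSlack}).

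There is also a difficulty of scale. For a traceless Hamiltonian on $n$ qubits, feasibility forces $\nu=2^n|\eta|$. The sampling error in the purity of $\omega(\theta)$ is then multiplied by $c\,4^n\eta^2$ in~\eqref{eq:original}.

A natural remedy is to replace $W$ by a sum of positive semidefinite operators, each acting on a set of at most $m$ sites. We call such a set a window. The resulting SDP is dual to the familiar relaxation in which one minimizes the energy over reduced states that agree on their overlaps~\cite{Kull,Fawzi,Eisert,Lin}. It contains Anderson's bound~\cite{Anderson} as a special case. In $D$ dimensions, cutting the lattice into cubes of $m$ sites shows that the error per site is $O(m^{-1/D})$, the ratio of surface to volume~\cite{Eisert}.

\subsection{Main contribution: Local dual-VQE}

The cost of working with a window is exponential in its size, so the following question determines the cost of the whole approach:
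\begin{displayquote}
\textit{How large must the slack states be in order to certify the ground-state energy of an arbitrary lattice Hamiltonian to a given accuracy?}
\end{displayquote}

We show that the ratio of surface to volume is not the answer in any dimension. With suitable windows, the error per site is $O(\varepsilon_D(m))$, where
\begin{equation}
\varepsilon_D(m)\coloneqq
\begin{cases}
m^{-2} & \text{if } D=1,\\
m^{-1}\ln m & \text{if } D=2,\\
m^{-1/(D-1)} & \text{if } D\geq3.
\end{cases}
\label{eq:rates}
\end{equation}
Table~\ref{tab:rates} restates this in terms of window size. In more detail, we 1) define an objective function, called local dual-VQE, that never exceeds $\lmin(H)$, 2) prove that its optimum attains the rates in~\eqref{eq:rates}, 3) certify its value with a number of shots nearly linear in the system size, and 4) exhibit Hamiltonians for which the exponents in~\eqref{eq:rates} cannot be improved. The first item is elementary, and it settles the finite-$c$ question of~\cite{dualVQE}: the quantity in~\eqref{eq:original} exceeds $\lmin(H)$ by at most $1/(4c)$, and this is sharp. The second item is our main result.

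\begin{table}[b]
\caption{Window size needed for an error $\epsilon$ per site, for worst-case Hamiltonians and up to constant factors. For $D=1$, the last column refers to windows of consecutive sites.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{cccc}
$D$ & Sufficient~\cite{Anderson,Eisert} & Sufficient (here) & Necessary (here)\\
\hline
$1$ & $\epsilon^{-1}$ & $\epsilon^{-1/2}$ & $\epsilon^{-1/2}$\\
$2$ & $\epsilon^{-2}$ & $\epsilon^{-1}\ln(1/\epsilon)$ & $\epsilon^{-1}$\\
$\geq3$ & $\epsilon^{-D}$ & $\epsilon^{-(D-1)}$ & $\epsilon^{-(D-1)}$
\end{tabular}
\end{ruledtabular}
\end{table}

The closest earlier work concerns classical relaxations. Eisert~\cite{Eisert} proves the $O(m^{-1/D})$ guarantee and strengthens Anderson's bound with marginal constraints. Lin, Rivera Cardoso, and Bondesan~\cite{Lin} prove exactness for commuting Hamiltonians on trees and exponential convergence for weakly interacting gapped chains, and they describe the accuracy of the hierarchy in general as an open question. Kull \textit{et al.}~\cite{Kull} compress the windows by renormalization and demonstrate the benefit numerically. To our knowledge, no rate better than $O(m^{-1/D})$ has been proved for general lattice Hamiltonians.

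Approximation schemes based on diagonalizing patches~\cite{BBT,Huang} rely on the same surface-to-volume estimate. The recent convergence rates for sum-of-squares hierarchies~\cite{Klep,Almasi} and the algorithms of~\cite{Equilibrium} address a different regime, namely general interaction graphs, where the issue is how the cost grows with $n$ at fixed accuracy.

\subsection{Splitting with rings and their covers}

Cutting a bond of strength $J$ can lower an energy bound by an amount of order $J$. We show that the loss is only $O(J/\ell)$ if the two parts overlap on $\ell$ sites and may exchange an operator supported on the overlap. The proof turns two states that agree on the overlap into a single state of a ring. Every multiple cover of this ring is a sum of copies of the true Hamiltonian. We then compare the ring with its covers by means of a signed sum of partition functions, which nearly vanishes at real times.

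Several of our tools are borrowed. The spatial transfer operator goes back to Suzuki~\cite{Suzuki}, and expansions in continuous-time bond histories appear in~\cite{AN}. The Hilbert--Schmidt transfer operator on such histories is used, at imaginary times, in recent work on the Haldane gap~\cite{Haldane,Tasaki}. Our estimate on exterior powers is the standard one from Fredholm theory~\cite{Simon}. The windows for $D\geq2$ combine nested dissection~\cite{George} with Baker's shifting technique~\cite{Baker}. What we add is the reduction to a ring and the comparison with its covers.

\subsection{Paper organization}

Section~\ref{sec:theory} derives the splitting inequality and the main theorem. Section~\ref{sec:algorithm} covers the ansatz, the certification step, and the overall cost. Section~\ref{sec:results} applies the theorem to translation-invariant chains and establishes the optimality statements. Appendix~\ref{app:hard} constructs the hard instances for $D\geq2$. All of our results are analytical.

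\section{Theoretical derivation}
\label{sec:theory}

Let $\Lambda\subset\mathbb{Z}^D$ be a set of $n$ sites. Each site is a register of qubits with dimension $d$. We consider Hamiltonians
\begin{equation}
H=\sum_{x\in\Lambda}g_x+\sum_\mu h_\mu,
\label{eq:H}
\end{equation}
where $g_x$ is an arbitrary Hermitian operator on site $x$, and each $h_\mu$ is a tensor product of Hermitian single-site operators supported in a unit cube $y+\{0,1\}^D$. Writing $\Vert\cdot\Vert$ for the operator norm, we assume that
\begin{equation}
\sum_{\mu:\,x\in\operatorname{supp}h_\mu}\Vert h_\mu\Vert\leq J\qquad\text{for all }x\in\Lambda.
\label{eq:J}
\end{equation}
Every finite-range qubit Hamiltonian takes this form after grouping nearby qubits into sites and expanding in Pauli strings. Identity factors are left implicit.

\subsection{A lower bound at finite penalty}

A family of windows $\mathcal{S}=(S_1,\ldots,S_K)$ is a list of subsets of $\Lambda$, each with at most $m$ sites, such that every term in~\eqref{eq:H} is supported in one of them. Define
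\begin{equation}
\eta_{\mathcal{S}}\coloneqq\sup\Big\{\eta: H-\eta I=\sum_{k=1}^K W_k,\ W_k\geq0\Big\},
\label{eq:etaS}
\end{equation}
where $W_k$ is supported on $S_k$. Clearly $\eta_{\mathcal{S}}\leq\lmin(H)$.

Following~\cite{dualVQE}, we set $W_k=\nu_k\omega_k(\theta)$, with $\nu_k\geq0$ and $\omega_k(\theta)$ a parametrized state on $S_k$. The residual, the penalty, and the objective function are
\begin{align}
Y&\coloneqq H-\eta I-\sum_k\nu_k\omega_k(\theta),\\
P&\coloneqq K d^{\,m-n}\Vert Y\Vert_2^2,\\
f(\eta,\nu,\theta,c)&\coloneqq\eta-cP-\frac{1}{4c}.
\label{eq:f}
\end{align}
Let $f^\ast(c)$ be the supremum of $f$ over $\eta$, $\nu$, and $\theta$.

Every Pauli string that occurs in $Y$ is supported in some window. Assigning it to the first such window gives $Y=\sum_kY_k$, where $Y_k$ is supported on $S_k$ and the $Y_k$ are orthogonal in the Hilbert--Schmidt inner product. Each eigenvalue of $Y_k$ has multiplicity at least $d^{\,n-m}$, so $\Vert Y_k\Vert^2\leq d^{\,m-n}\Vert Y_k\Vert_2^2$. The Cauchy--Schwarz inequality then gives
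\begin{equation}
\Vert Y\Vert_{\mathcal{S}}\coloneqq\sum_k\Vert Y_k\Vert\leq\sqrt{P}.
\label{eq:Snorm}
\end{equation}
The operators $\nu_k\omega_k(\theta)+Y_k+\Vert Y_k\Vert I$ are positive semidefinite, and they sum to $H-(\eta-\Vert Y\Vert_{\mathcal{S}})I$. Since $\sqrt{P}\leq cP+1/(4c)$, we conclude that
\begin{equation}
f\leq\eta-\sqrt{P}\leq\eta-\Vert Y\Vert_{\mathcal{S}}\leq\eta_{\mathcal{S}}\leq\lmin(H).
\label{eq:sound}
\end{equation}
Conversely, suppose that the ansatz reaches every tuple of states on the windows. Then every feasible point of~\eqref{eq:etaS} is realized with $P=0$, and so
\begin{equation}
f^\ast(c)\geq\eta_{\mathcal{S}}-\frac{1}{4c}.
\label{eq:complete}
\end{equation}

It remains to bound $\lmin(H)-\eta_{\mathcal{S}}$. If $H=\sum_kH_k$ with $H_k$ Hermitian and supported on $S_k$, then choosing $W_k=H_k-\lmin(H_k)I$ shows that
\begin{equation}
\eta_{\mathcal{S}}\geq\sum_k\lmin(H_k).
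\label{eq:pieces}
\end{equation}
We will construct such pieces by repeatedly splitting an operator in two.

\subsection{The splitting inequality}

Consider a chain of systems $0,1,\ldots,L$, with $L\geq2$ and arbitrary finite dimensions (dimension one is allowed). Let
\begin{equation}
G=\sum_{j=0}^Lu_j+\sum_{j=1}^Lv_j,\qquad
v_j=\sum_\mu\alpha_{j\mu}\,a_{j\mu}\otimes b_{j\mu}.
\label{eq:G}
\end{equation}
Here $u_j$ is any Hermitian operator on system $j$, the coefficients $\alpha_{j\mu}$ are positive, and $a_{j\mu}$ and $b_{j\mu}$ are Hermitian operators of norm one on systems $j-1$ and $j$. Put
\begin{equation}
\kappa_j\coloneqq\sum_\mu\alpha_{j\mu},\qquad\kappa\coloneqq\sum_{j=1}^L\kappa_j.
\end{equation}
Write $A$ for system $0$, $B$ for systems $1,\ldots,L-1$, and $C$ for system $L$. Then $G_1\coloneqq u_0+v_1$ acts on $AB$, and $G_2\coloneqq G-G_1$ acts on $BC$.

We want a lower bound on
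\begin{align}
E_\ast&\coloneqq\max_{X}\big\{\lmin(G_1+X)+\lmin(G_2-X)\big\}\\
&=\min_{\rho_B=\rho'_B}\big\{\Tr[G_1\rho_{AB}]+\Tr[G_2\rho'_{BC}]\big\},
\label{eq:duality}
\end{align}
where $X$ ranges over Hermitian operators on $B$, and $\rho_{AB}$ and $\rho'_{BC}$ range over states. The equality is SDP duality, with $X$ the Lagrange multiplier for $\rho_B=\rho'_B$. The maximally mixed states are strictly feasible, so Slater's theorem~\cite{BV} gives both the equality and the attainment of the maximum.

\subsubsection{From two states to a ring}

Take optimal states in~\eqref{eq:duality}, and purify them to $|\psi\rangle_{AA'B}$ and $|\psi'\rangle_{BCC'}$. Enlarge the purifying systems so that $R\coloneqq AA'$ and $CC'$ have the same dimension. Both vectors purify $\rho_B$, so there is a unitary $U\colon CC'\to R$ with $U|\psi'\rangle=|\psi\rangle$. On $RB$, define
\begin{equation}
M_1\coloneqq G_1+UG_2U^\dagger,\qquad E\coloneqq\lmin(M_1).
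\end{equation}
Then $E\leq\langle\psi|M_1|\psi\rangle=E_\ast$. It therefore suffices to bound
\begin{equation}
\delta\coloneqq\lmin(G)-E,
\end{equation}
and we may assume that $\delta>0$. The operator $M_1$ is a nearest-neighbor Hamiltonian on a ring of $L$ sites, in which both ends of the chain have become the single site $R$.

We first record a crude bound. Choose $j$ with $\kappa_j\leq\kappa/L$, and write $G-v_j=G_<+G_>$, where the two summands act on systems $0,\ldots,j-1$ and $j,\ldots,L$. The operator $M_1$ differs from $G_<+UG_>U^\dagger$ by at most $\kappa_j$ in norm. Hence
\begin{align}
E&\geq\lmin(G_<)+\lmin(G_>)-\kappa_j\notag\\
&=\lmin(G-v_j)-\kappa_j\geq\lmin(G)-2\kappa_j,
\end{align}
which implies that
\begin{equation}
0<\delta\leq\delta_0\coloneqq2\kappa/L.
\label{eq:crude}
\end{equation}

Next take $k$ copies $R_xB_x$ of the ring, indexed by $x\in\mathbb{Z}_k$, and define the $k$-fold cover
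\begin{equation}
M_k\coloneqq\sum_{x\in\mathbb{Z}_k}\Big[(G_1)_{R_xB_x}+(UG_2U^\dagger)_{B_xR_{x+1}}\Big].
\end{equation}
For $k\geq2$, the systems $R_x$ and $R_{x+1}$ are distinct. Conjugating the $x$th bracket by $U^\dagger$ on $R_{x+1}$ therefore turns it into $G\otimes I$. Each bracket is thus at least $\lmin(G)I$, and
\begin{equation}
M_k\geq k(E+\delta)I\qquad\text{for all }k\geq2.
\label{eq:covers}
\end{equation}
We now show that~\eqref{eq:covers} forces $\delta$ to be small.

\subsubsection{A signed sum of partition functions}

Let $\Delta$ be the dimension of $RB$. For $z\in\mathbb{C}$ and an integer $N\geq2$, define the entire functions
\begin{align}
\zeta_k(z)&\coloneqq\Delta^{-k}\Tr\big[e^{-z(M_k-kE)}\big],\\
F_N(z)&\coloneqq\frac{1}{N!}\sum_{\tau}\operatorname{sgn}(\tau)\prod_{o}\zeta_{|o|}(z).
\label{eq:FN}
\end{align}
The sum is over permutations $\tau$ of $N$ points. The product is over the cycles $o$ of $\tau$, including fixed points, and $|o|$ is the length of the cycle. Since $M_k\geq kE$ for every $k\geq1$, we have $|\zeta_k(z)|\leq1$ for $\operatorname{Re}z\geq0$, and thus
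\begin{equation}
|F_N(z)|\leq1\qquad\text{for }\operatorname{Re}z\geq0.
\label{eq:bounded}
\end{equation}

At low temperature the identity permutation dominates. Indeed, for $\beta>0$ we have $\zeta_1(\beta)\geq1/\Delta$, while~\eqref{eq:covers} gives $0<\zeta_k(\beta)\leq e^{-k\beta\delta}$ for $k\geq2$. The product associated with a permutation that moves $r$ points is therefore at most $\zeta_1(\beta)^N(\Delta e^{-\beta\delta})^r$. There are at most $N^r$ such permutations. Setting $\beta_N\coloneqq\ln(2N\Delta)/\delta$, we find that
\begin{equation}
F_N(\beta_N)\geq\frac{\zeta_1(\beta_N)^N}{N!}\Big(1-\sum_{r\geq2}2^{-r}\Big)\geq\frac{1}{2\,N!\,\Delta^N}.
\label{eq:lower}
\end{equation}

\subsubsection{Cancellation at real times}

Fix $t>0$. Label the sites of the ring by $j=1,\ldots,L$ modulo $L$, with site $L$ being $R$, so that bond $j$ joins sites $j-1$ and $j$. In this step only, let $u_L$ stand for $u_0+Uu_LU^\dagger$ and $b_{L\mu}$ for $Ub_{L\mu}U^\dagger$. Let $d_j$ be the dimension of site $j$. For an operator $O$ on that site, put $O(s)\coloneqq e^{isu_j}Oe^{-isu_j}$.

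A history of bond $j$ is a finite list
\begin{equation}
\gamma=\big((s_1,\mu_1),\ldots,(s_p,\mu_p)\big),
\end{equation}
with $0<s_1<\cdots<s_p<t$ and length $|\gamma|=p\geq0$. We give the set $\Gamma_j$ of these histories the measure $\prod_{i}\alpha_{j\mu_i}\,ds_i$, where the empty history has mass one. The total mass of $\Gamma_j$ is $\sum_p(\kappa_jt)^p/p!=e^{\kappa_jt}$. For $\gamma\in\Gamma_j$ and $\gamma'\in\Gamma_{j+1}$, define
\begin{multline}
T_j(\gamma,\gamma')\coloneqq\frac{(-i)^{|\gamma|}}{d_j}\Tr\Big[e^{-itu_j}\\
\times\mathcal{T}\prod_{(s,\mu)\in\gamma}b_{j\mu}(s)\prod_{(s,\mu)\in\gamma'}a_{j+1,\mu}(s)\Big],
\label{eq:kernel}
\end{multline}
where $\mathcal{T}$ orders all factors with later times on the left. Coinciding times have measure zero. Every factor has norm one, so $|T_j(\gamma,\gamma')|\leq1$. Thus~\eqref{eq:kernel} is the kernel of a Hilbert--Schmidt operator $T_j\colon L^2(\Gamma_{j+1})\to L^2(\Gamma_j)$, and
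\begin{equation}
\prod_{j=1}^L\Vert T_j\Vert_2\leq\prod_{j=1}^Le^{(\kappa_j+\kappa_{j+1})t/2}=e^{\kappa t}.
\label{eq:HS}
\end{equation}
Because $L\geq2$, the product $T\coloneqq T_1\cdots T_L$ is trace class.

Now expand $e^{-itM_k}$ in its Dyson series, in the interaction picture of the on-site terms. The series converges absolutely. A time-ordered list of insertions amounts to one history for each of the $kL$ bonds. For fixed histories, the trace factorizes over the $kL$ sites, and after division by $\Delta^k$ the factors are the kernels~\eqref{eq:kernel}. The cyclic integral of two or more Hilbert--Schmidt kernels is the trace of the product of the operators. Hence
\begin{equation}
\zeta_k(it)=e^{itkE}\Tr[T^k]\qquad\text{for all }k\geq1.
\label{eq:transfer}
\end{equation}

Let $\wedge^NT$ be the restriction of $T^{\otimes N}$ to the antisymmetric subspace. Writing the antisymmetric projector as a signed average of permutations, we see from~\eqref{eq:FN} and~\eqref{eq:transfer} that
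\begin{equation}
F_N(it)=e^{itNE}\Tr[\wedge^NT].
\end{equation}
Moreover $\wedge^NT=(\wedge^NT_1)\cdots(\wedge^NT_L)$. If $x_1,x_2,\ldots$ are the singular values of $T_j$, then~\cite{Simon}
\begin{equation}
\Vert\wedge^NT_j\Vert_2^2=\sum_{i_1<\cdots<i_N}x_{i_1}^2\cdots x_{i_N}^2\leq\frac{\Vert T_j\Vert_2^{2N}}{N!}.
\end{equation}
The trace of a product of two or more operators is bounded in modulus by the product of their Hilbert--Schmidt norms. Together with~\eqref{eq:HS}, this gives
\begin{equation}
|F_N(it)|\leq(N!)^{-L/2}\,e^{N\kappa|t|}.
\label{eq:realtime}
\end{equation}
The same bound holds for $t<0$ by complex conjugation. Note that every site of the ring contributes its own factor of $(N!)^{-1/2}$, whatever its dimension and on-site term.

\subsubsection{Comparing the two estimates}

Let $t_N\coloneqq\ln(N!)/(N\delta_0)$. By~\eqref{eq:bounded} and~\eqref{eq:realtime},
\begin{equation}
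\ln|F_N(it)|\leq-N\kappa\max\{t_N-|t|,0\}.
\end{equation}
We use the Poisson inequality~\cite[Chapter~II]{Garnett}: if $F$ is bounded and analytic for $\operatorname{Re}z>0$ and continuous up to the boundary, then for every $\beta>0$,
\begin{equation}
\ln|F(\beta)|\leq\frac{1}{\pi}\int_{-\infty}^{\infty}\frac{\beta\ln|F(it)|}{\beta^2+t^2}\,dt.
\end{equation}
Apply this to $F_N$ at $\beta_N$, and use $t^2\leq t_N^2$ in the denominator on the interval $|t|\leq t_N$. Comparing with~\eqref{eq:lower} gives
\begin{equation}
\frac{N\kappa\,\beta_Nt_N^2}{\pi(\beta_N^2+t_N^2)}\leq-\ln F_N(\beta_N)\leq\ln\big(2\,N!\,\Delta^N\big).
\end{equation}
Divide by $N\ln N$ and let $N\to\infty$, with the ring fixed. We have $\beta_N/\ln N\to1/\delta$ and $t_N/\ln N\to1/\delta_0$, and the right-hand side tends to one. The dimension $\Delta$ drops out, leaving
\begin{equation}
\frac{\kappa\delta}{\pi(\delta_0^2+\delta^2)}\leq1.
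\end{equation}
By~\eqref{eq:crude}, it follows that $\delta\leq2\pi\delta_0^2/\kappa=8\pi\kappa/L^2$. We have proved the following statement.

\begin{lemma}[Splitting inequality]
\label{lem:split}
For every operator $G$ of the form~\eqref{eq:G} with $L\geq2$, there is a Hermitian operator $X$ on systems $1,\ldots,L-1$ such that
\begin{equation}
\lmin(G_1+X)+\lmin(G_2-X)\geq\lmin(G)-\frac{8\pi\kappa}{L^2}.
\end{equation}
\end{lemma}

We call the last term the loss of the split. It does not depend on the operators $u_j$. This is what allows us to iterate the lemma, because the operator $X$ produced by one split can be absorbed into an end system of the next.

\subsection{Choosing the windows}

\subsubsection{Chains}

Let $D=1$, $m\geq2$, and $\ell\coloneqq\lfloor m/2\rfloor$. Divide the sites, in order, into blocks $I_1,\ldots,I_p$ of $\ell$ sites, the last one possibly shorter. The windows are $S_k=I_k\cup I_{k+1}$. If $p\leq2$, a single window contains all of $\Lambda$ and there is no error.

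Otherwise, start with $G=H$ and apply Lemma~\ref{lem:split} for $k=1,\ldots,p-2$ in turn. In step $k$, system $0$ is $I_k$, systems $1,\ldots,\ell$ are the sites of $I_{k+1}$, and system $L=\ell+1$ consists of all later sites. Keep $H_k\coloneqq G_1+X$ as a piece, and use $G_2-X$ as the next $G$. The operator $X$ is supported on $I_{k+1}$, so it becomes part of the next $u_0$. The final remainder is the piece $H_{p-1}$.

Every term that joins two systems touches $I_{k+1}$, so $\kappa\leq J\ell$ by~\eqref{eq:J}. There are at most $n/\ell$ splits, and so~\eqref{eq:pieces} gives
\begin{equation}
\lmin(H)-\eta_{\mathcal{S}}\leq\frac{8\pi Jn}{(\ell+1)^2}\leq\frac{32\pi Jn}{m^2}.
\label{eq:1D}
\end{equation}

\subsubsection{Higher dimensions}

For $D\geq2$ we split recursively, using thin overlaps around large cubes and thick overlaps around small ones. Assume that $m\geq4^DD$. Let $w=2^p\geq2$ be the largest power of two with $2^{D+1}Dw^{D-1}\leq m$, and let $q\coloneqq\lceil p/D\rceil$. Put $s_0\coloneqq w$ and $r_0\coloneqq0$, and for $1\leq i\leq q$ put
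\begin{equation}
s_i\coloneqq2^{-i}w,\quad r_i\coloneqq2^{(D-1)i},\quad\ell_i\coloneqq r_i-r_{i-1}.
\end{equation}
Then $\ell_i\geq r_i/2$ and $r_is_i^{D-1}=w^{D-1}$ for $i\geq1$, and $s_q\leq r_q$.

Tile $\mathbb{Z}^D$ by cubes of side $w$, with a shift to be chosen later. These cubes have level $0$. Divide each cube of level $i-1$ into $2^D$ children of level $i$ and side $s_i$, stopping at level $q$. Let $\dep_Q(x)$ be the $\ell_\infty$ distance from $x$ to the complement of the cube $Q$. For $Q$ of level $i$, define its core and its collar by
\begin{align}
A_Q&\coloneqq\{x\in\Lambda:\dep_Q(x)>r_i\},\\
B_Q&\coloneqq\{x\in\Lambda:r_{i-1}<\dep_Q(x)\leq r_i\},
\end{align}
with $B_Q\coloneqq\emptyset$ at level $0$. If $Q'$ is a child of $Q$, then $\dep_{Q'}\leq\dep_Q$, and so $A_{Q'}\cup B_{Q'}\subseteq A_Q$.

The windows are the nonempty sets among
\begin{equation}
S_Q\coloneqq(A_Q\cup B_Q)\setminus\bigcup_{Q'\text{ child of }Q}A_{Q'}
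\end{equation}
and among the intersections of $\Lambda$ with unit cubes. If $Q$ has level $i-1<q$, then each site of $S_Q$ has depth at most $r_i$ in the child that contains it. Hence
\begin{equation}
|S_Q|\leq2^D\cdot2Dr_is_i^{D-1}=2^{D+1}Dw^{D-1}\leq m.
\end{equation}
At level $q$ we have $|S_Q|\leq s_q^D\leq w^{D-1}$. A site belongs to at most two of the sets $S_Q$, namely at the last level at which it lies in a core and at the following level. Thus $K\leq(2^D+2)n$.

We now construct the pieces. For $Q$ of level $0$, let $H_Q$ be the sum of the terms of $H$ supported in $Q$. Assign each remaining term to a unit cube that contains it. Each such term touches a site of depth one in a cube of level $0$. If there are $n_0$ of these sites, the remaining terms have total norm at most $Jn_0$. Since the operators $H_Q$ have disjoint supports, this step loses at most $2Jn_0$.

We maintain the following property: $H_Q$ is supported on $A_Q\cup B_Q$ and is a sum of distinct terms of $H$ and an operator on $B_Q$. Given such an $H_Q$ at level $i-1$, start with $G=H_Q$ and treat the children $Q'$ one at a time. Apply Lemma~\ref{lem:split} with $L=\ell_i+1$ and the following systems:
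\begin{itemize}
\item System $0$ is the core $A_{Q'}$.
\item For $1\leq j\leq\ell_i$, system $j$ consists of the sites with $\dep_{Q'}(x)=r_i+1-j$.
\item System $L$ consists of all other sites in $A_Q\cup B_Q$, except for the cores of children already treated.
\end{itemize}
The depth varies by at most one within a unit cube. Each term of $H$ therefore acts on one system or is a product across two consecutive systems, and in the latter case it touches $B_{Q'}$. The operators produced by earlier splits are supported on $B_Q$ or on the collars of other children, so they belong to $u_L$. Hence $\kappa\leq J|B_{Q'}|$, and the loss is at most $8\pi J|B_{Q'}|/\ell_i^2$.

Set $H_{Q'}\coloneqq G_1+X$, which has the required property, and continue with $G_2-X$. After the last child, the remainder is supported on $S_Q$ and is kept as a piece. At level $q$, the operator $H_Q$ itself is a piece. Every term of $H$ ends up in a piece whose window contains its support.

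Let $n_i$ be the total number of sites in collars of level $i\geq1$. We have shown that
\begin{equation}
\lmin(H)-\eta_{\mathcal{S}}\leq2Jn_0+8\pi J\sum_{i=1}^q\frac{n_i}{\ell_i^2}.
\label{eq:totalloss}
\end{equation}
Under a uniformly random shift of the tiling, a site has any given depth in its cube of level $i$ with probability at most $2D/s_i$. The expectation of $n_0$ is thus at most $2Dn/w$, and that of $n_i$ is at most $2Dn\ell_i/s_i$. Choose the shift that minimizes the right-hand side of~\eqref{eq:totalloss}. Since $s_i\ell_i\geq2^{(D-2)i}w/2$, we obtain
\begin{equation}
\lmin(H)-\eta_{\mathcal{S}}\leq\frac{4DJn}{w}\Big(1+8\pi\sum_{i=1}^q2^{-(D-2)i}\Big).
\label{eq:higherD}
\end{equation}
The sum equals $q\leq\log_2m$ for $D=2$, and it is at most one for $D\geq3$. By maximality, $w>(m/(4^DD))^{1/(D-1)}$.

Combining~\eqref{eq:sound}, \eqref{eq:complete}, \eqref{eq:1D}, and~\eqref{eq:higherD} yields our main theorem.

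\begin{theorem}[Local dual-VQE lower bound]
\label{thm:main}
Let $H$ satisfy~\eqref{eq:H} and~\eqref{eq:J}. For every family of windows, every ansatz, all parameter values, and every $c>0$,
\begin{equation}
f(\eta,\nu,\theta,c)\leq\eta_{\mathcal{S}}\leq\lmin(H).
\end{equation}
For every $m\geq4^DD$, there is a family $\mathcal{S}$ of at most $(2^D+2)n$ windows of at most $m$ sites, depending only on $\Lambda$ and $m$, such that
\begin{equation}
\lmin(H)-\eta_{\mathcal{S}}\leq C_D\,Jn\,\varepsilon_D(m).
\end{equation}
Here $\varepsilon_D$ is given by~\eqref{eq:rates}, $C_D$ depends only on $D$, and $C_1=32\pi$. If the ansatz reaches every tuple of states on these windows, then
\begin{equation}
0\leq\lmin(H)-f^\ast(c)\leq C_D\,Jn\,\varepsilon_D(m)+\frac{1}{4c}.
\end{equation}
\end{theorem}

\begin{remark}
For $K=1$ and $m=n$, the function $f$ is the original objective~\eqref{eq:original} minus $1/(4c)$. Theorem~\ref{thm:main} then shows that~\eqref{eq:original} is at most $\lmin(H)+1/(4c)$, and letting $c\to\infty$ recovers \cite[Theorem~1]{dualVQE}. This holds for any Hermitian $H$, since the whole system may be regarded as one site. The constant is sharp. Suppose that $H$ has a unique ground state and a gap of at least $1/(2c)$. Take $\eta=\lmin(H)+1/(2c)$, and let $\nu\omega$ be the positive part of $H-\eta I$. Then $P=1/(4c^2)$, and~\eqref{eq:original} equals $\lmin(H)+1/(4c)$.
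\end{remark}

\section{Algorithm construction}
\label{sec:algorithm}

In this section we treat $D$ and $d$ as constants and also assume that $\Vert g_x\Vert\leq J$. Given a target $\epsilon\in(0,1/2)$, let $m=m(\epsilon)$ be the smallest integer $m\geq4^DD$ with $C_D\varepsilon_D(m)\leq\epsilon$. Its order of growth is the third column of Table~\ref{tab:rates}. The algorithm constructs the windows, maximizes~\eqref{eq:f} at the single value $c=1/(4\epsilon Jn)$, and then certifies the result with fresh samples. An increasing sequence of penalty parameters is not needed.

\subsection{Parametrization}

Both ans\"atze used in~\cite{dualVQE}, purification and convex combination, can be applied to each window separately. A purification of $\omega_k$ occupies at most $2m\log_2d$ qubits. A general state-preparation circuit on these qubits has $2^{O(m)}$ gates and reaches every state of the window. The expressivity condition in Theorem~\ref{thm:main} can therefore be met by circuits whose width and depth do not depend on $n$.

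Expanding $P$ produces expectations of terms of $H$, together with overlaps of slack states. The latter are
\begin{equation}
d^{-n}\Tr[\omega_k\omega_l]=d^{-|S_k\cup S_l|}\Tr[\omega_k^{\cap}\omega_l^{\cap}],
\end{equation}
where the trace on the left is over the whole lattice and the superscript denotes the reduced state on $S_k\cap S_l$. They can be estimated by the destructive swap test~\cite{swap} on the shared sites.

\subsection{Certification with finitely many shots}

Put $\bar\nu\coloneqq\sum_k\nu_kd^{-|S_k|}$. The norms of the terms in~\eqref{eq:H} sum to at most $2Jn$, so $\eta=-2Jn$ is feasible in~\eqref{eq:etaS}. At any feasible point with $\eta\geq-2Jn$, taking the trace gives $\bar\nu=d^{-n}\Tr[H]-\eta\leq4Jn$. We may thus restrict training to $\bar\nu\leq4Jn$ without affecting~\eqref{eq:complete}.

Once training has ended, estimate $\Tr[\sigma\omega_k]$ for every $k$ and every Pauli string $\sigma$ on $S_k$. Let $\xi\coloneqq\epsilon/(4d^{2m})$. By Hoeffding's inequality and the union bound,
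\begin{equation}
\big\lceil2\xi^{-2}\ln(2Kd^{2m}/p_{\mathrm{err}})\big\rceil
\end{equation}
shots for each of these at most $Kd^{2m}$ numbers make all errors at most $\xi$, except with probability $p_{\mathrm{err}}$.

Insert the estimates into the Pauli expansions of the states $\omega_k$, and let $\widehat{Y}$ be the resulting residual. The quantity $\Vert\cdot\Vert_{\mathcal{S}}$ in~\eqref{eq:Snorm} is a norm that equals one on every Pauli string supported in a window. Hence
\begin{equation}
\Vert\widehat{Y}-Y\Vert_{\mathcal{S}}\leq\bar\nu\,d^{2m}\xi\leq\epsilon Jn.
\end{equation}
The algorithm outputs $\widehat{\eta}\coloneqq\eta-\Vert\widehat{Y}\Vert_{\mathcal{S}}-\epsilon Jn$. The triangle inequality and~\eqref{eq:sound} now give the following guarantee.

\begin{corollary}[Finite-shot certificate]
\label{cor:shots}
For any parameter values with $\bar\nu\leq4Jn$, the output satisfies
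\begin{equation}
f(\eta,\nu,\theta,c)-2\epsilon Jn\leq\widehat{\eta}\leq\lmin(H)
\end{equation}
with probability at least $1-p_{\mathrm{err}}$. The number of shots is $2^{O(m(\epsilon))}\,n\ln(2n/p_{\mathrm{err}})$. If the ansatz reaches every tuple of states, there are parameter values for which the left-hand side is at least $\lmin(H)-4\epsilon Jn$.
\end{corollary}

The inequality $\widehat{\eta}\leq\lmin(H)$ does not require that the circuits prepare the intended states. It requires only independent, identically prepared samples for each window and accurate Pauli measurements.

\subsection{Discussion of scalability}

We do not prove that training finds the optimum. Poor training weakens the bound, but it cannot invalidate it.

We also make no claim of a quantum speedup, because Theorem~\ref{thm:main} benefits classical solvers as well. The dual of~\eqref{eq:etaS} minimizes the energy over at most $Kd^{2m}$ Pauli expectation values, subject to positivity on each window. Its feasible set is bounded and contains a ball of radius $d^{-m}$ around the origin. The ellipsoid method~\cite{GLS} therefore approximates $\lmin(H)$ from below, with error $O(\epsilon Jn)$, in time $\operatorname{poly}(n)\,2^{O(m(\epsilon))}$. The second factor is $2^{O(1/\sqrt{\epsilon})}$ for chains and $2^{O(\epsilon^{-1}\ln(1/\epsilon))}$ for the square lattice. Diagonalizing patches gives $2^{O(1/\epsilon)}$ and $2^{O(1/\epsilon^2)}$, respectively.

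\section{Results}
\label{sec:results}

The statements in this section all use one observation. Let $\Omega$ be a real linear functional on the span of the Hermitian operators supported on windows. Suppose that $\Omega(I)=1$ and that $\Omega(W)\geq0$ whenever $W\geq0$ is supported on a window. Applying $\Omega$ to the constraint in~\eqref{eq:etaS} gives
\begin{equation}
\eta_{\mathcal{S}}\leq\Omega(H).
\label{eq:Omega}
\end{equation}

\subsection{Translation-invariant chains}

Let $H_n=\sum_{x=1}^{n-1}h_{x,x+1}$ be a translation-invariant chain satisfying~\eqref{eq:J}, with energy density $e_\infty\coloneqq\lim_n\lmin(H_n)/n$. A state $\rho$ on $m\geq2$ sites is locally translation invariant (LTI) if $\Tr_1[\rho]=\Tr_m[\rho]$. The minimum of $\Tr[h_{1,2}\rho]$ over such states is a standard lower bound on $e_\infty$~\cite{Kull}, which we denote by $e_{\mathrm{LTI}}(m)$.

An LTI state defines a functional $\Omega$ as follows. Translate a Pauli string that fits in $m$ consecutive sites into $\{1,\ldots,m\}$, and evaluate it in $\rho$. The LTI condition ensures that the choice of translation does not matter. This functional is positive on every interval of at most $m$ sites, and $\Omega(H_n)=(n-1)\Tr[h_{1,2}\rho]$. Combining~\eqref{eq:1D} with~\eqref{eq:Omega} and letting $n\to\infty$ gives the following rate.

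\begin{corollary}[LTI hierarchy]
\label{cor:LTI}
For all $m\geq2$,
\begin{equation}
0\leq e_\infty-e_{\mathrm{LTI}}(m)\leq\frac{32\pi J}{m^2}.
\end{equation}
\end{corollary}

A periodic chain of $m$ sites has a translation-invariant, possibly mixed, ground state, and this state is LTI. Its energy is therefore at least $me_\infty-32\pi J/m$. A correction of order $1/m$ is what conformal field theory predicts for critical chains~\cite{BCN,Affleck}. Corollary~\ref{cor:LTI} shows that no chain has a negative correction of larger order.

\subsection{The transverse-field Ising model}

The example studied in~\cite{dualVQE} is
\begin{equation}
H=\sum_{x=1}^{n-1}\sigma_Z^x\otimes\sigma_Z^{x+1}+\sum_{x=1}^n\sigma_X^x,
\label{eq:TFI}
\end{equation}
for which $J=2$. Conjugation by single-qubit Pauli operators reverses both signs, so we may work with the ferromagnetic version. Its ground-state energy is $1-\csc(\pi/(4n+2))$, and that of the periodic ferromagnetic chain on $m$ sites is $-2\csc(\pi/(2m))$~\cite{Pfeuty,BG}.

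Since $\csc y\leq1/y+1/10$ for $0<y\leq\pi/6$, we have $\lmin(H)\geq-4n/\pi$. Now let $\Omega$ be the functional defined by the ground state of the periodic chain. Accounting for the one missing bond and using $\csc y\geq1/y+y/6$, we find that
\begin{equation}
\Omega(H)\leq1-\frac{2n}{m}\csc\frac{\pi}{2m}\leq1-\frac{4n}{\pi}-\frac{\pi n}{6m^2}.
\end{equation}
Together with~\eqref{eq:Omega}, this shows that~\eqref{eq:1D} has the correct order.

\begin{proposition}[Optimality on chains]
For the Hamiltonian in~\eqref{eq:TFI} and any family of windows that are intervals of at most $m\geq2$ sites,
\begin{equation}
\lmin(H)-\eta_{\mathcal{S}}\geq\frac{\pi n}{6m^2}-1.
\end{equation}
\end{proposition}

\subsection{Higher dimensions}

For $D\geq2$ the obstruction is already classical. A box of side $O(w)$ has room for the wiring of a system of about $w^{D-1}$ parity equations. There are such systems that are far from satisfiable but appear satisfiable on every small constant fraction of the variables~\cite{Grigoriev,Schoenebeck}. Appendix~\ref{app:hard} turns this into a proof of the following statement, which places no restriction on the shape or number of the windows.

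\begin{proposition}[Optimality for $D\geq2$]
\label{prop:hard}
Fix $D\geq2$. There are constants $d$, $J$, and $c_D>0$ with the following property. For every sufficiently large $m$, there are Hamiltonians satisfying~\eqref{eq:H} and~\eqref{eq:J}, with $n$ arbitrarily large, such that every family of windows of at most $m$ sites obeys
\begin{equation}
\lmin(H)-\eta_{\mathcal{S}}\geq c_D\,Jn\,m^{-1/(D-1)}.
\end{equation}
\end{proposition}

\section{Discussion and conclusion}

We have given a form of dual-VQE whose output is a lower bound at finite penalty and with finitely many shots, and whose circuits do not grow with the lattice. Its accuracy follows from Lemma~\ref{lem:split}, which improves the worst-case convergence rate of local relaxations in every dimension. The resulting exponents are optimal in the senses stated in Section~\ref{sec:results}. These optimality statements concern certificates of the form~\eqref{eq:etaS}, and they do not rule out faster algorithms of other kinds.

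The improvement is asymptotic, and we have not optimized the constants. On a chain, the bound $32\pi J/m^2$ falls below the elementary bound $2J/m$ only for $m$ above about $50$. The accuracy guarantee also relies on the lattice geometry, so it does not cover general molecular Hamiltonians.

Several questions remain. In two dimensions, our upper and lower bounds differ by a factor of $\ln m$, which arises because every length scale contributes equally to~\eqref{eq:higherD}. We do not know whether this factor is necessary. It would also be useful to have an explicit formula for the operator $X$ in Lemma~\ref{lem:split}, since it would provide a starting point for training. Finally, one may ask for which models shallow circuits already come close to the optimal slack states.

\appendix

\section{Hard instances in higher dimensions}
\label{app:hard}

Here we prove Proposition~\ref{prop:hard}. We use two known results.

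The first is the sum-of-squares lower bound for parity equations~\cite{Grigoriev,Schoenebeck}. Draw $\Gamma V$ independent equations $x_ix_jx_k=\pm1$ in variables $x\in\{\pm1\}^V$, with uniformly random triples and signs. There are an integer $\Gamma$ and a constant $c_0>0$ such that the following hold with probability tending to one as $V\to\infty$:
\begin{itemize}
\item Every assignment violates at least a third of the equations.
\item There is a linear functional $\widetilde{\mathbb{E}}$ on real functions of $x$ of degree at most $2c_0V$, with $\widetilde{\mathbb{E}}[1]=1$ and $\widetilde{\mathbb{E}}[\varphi^2]\geq0$ whenever $\deg\varphi\leq c_0V$. For each equation, $\widetilde{\mathbb{E}}[x_ix_jx_k]$ equals the prescribed sign.
\end{itemize}
A nonnegative function of at most $c_0V$ variables is the square of a function of the same variables, so $\widetilde{\mathbb{E}}$ is nonnegative on it.

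The second result concerns routing~\cite{ACG}. Every permutation of the grid $\{1,\ldots,w\}^{D-1}$ is a product of $2Dw$ rounds, each of which is a possibly empty set of disjoint swaps of neighboring points.

\subsection{Bounding the degree}

Let $b\coloneqq900\Gamma$, $w\coloneqq\lceil(bm/c_0)^{1/(D-1)}\rceil$, and $V\coloneqq w^{D-1}$. Delete every equation that contains a variable occurring in more than $b$ equations. Each variable of a given equation occurs in at most $3\Gamma$ other equations on average. By Markov's inequality, the equation is deleted with probability at most $9\Gamma/b=1/100$. A second use of Markov's inequality shows that at most a tenth of the equations are deleted, with probability at least $9/10$.

For large $m$ we can therefore fix a system that admits the functional $\widetilde{\mathbb{E}}$, in which every variable occurs at most $b$ times, and in which every assignment violates at least $\Gamma V/5$ equations.

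\subsection{Embedding in the lattice}

Identify the variables with the points of $\{1,\ldots,w\}^{D-1}$, and place at most $\Gamma$ equations at each point. Join each variable to the locations of the equations that contain it. This gives a bipartite multigraph of degree at most $b$ between two copies of the grid. Add edges to make it $b$-regular, and decompose it into $b$ perfect matchings. Each matching is a permutation of the grid, which we route in $2Dw$ rounds.

Let $\Lambda=\{1,\ldots,w\}^{D-1}\times\{0,\ldots,2Dw\}$, with $b$ qubits at each site, and call the last coordinate the layer. The $a$th qubit of a site in layer $t-1$ is linked to the $a$th qubit of its image in layer $t$ under round $t$ of the $a$th routing. The links form disjoint wires, each of which starts at a variable in layer $0$. Every equation receives a wire from each of its three variables in the last layer.

The Hamiltonian $H$ is diagonal in the computational basis, and it assigns one unit of energy to each of the following:
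\begin{itemize}
\item a site in layer $0$ whose qubits do not all agree;
\item a link whose two qubits differ;
\item an equation violated by the last qubits of its three wires.
\end{itemize}
The first and third kinds of terms act on single sites. A link contributes $(I-\sigma_Z\otimes\sigma_Z)/2$ within a unit cube, and each site touches at most $2b$ links. Thus~\eqref{eq:H} and~\eqref{eq:J} hold with $d=2^b$ and $J=b$.

\subsection{Bounding the two energies}

Given a basis configuration, assign to each variable the value of its first qubit in layer $0$. Suppose that this assignment violates an equation. Then either that equation contributes energy, or one of its variables contributes energy at its site in layer $0$ or along one of its wires. Each variable occurs in at most $b$ equations, so
\begin{equation}
\lmin(H)\geq\frac{\Gamma V}{5b}=\frac{n}{4500\,(2Dw+1)}.
\label{eq:hardenergy}
\end{equation}

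For an assignment $x$, let $z(x)$ be the configuration in which every qubit carries the value of the variable at the start of its wire. Define
\begin{equation}
\Omega(O)\coloneqq\widetilde{\mathbb{E}}\big[\langle z(x)|O|z(x)\rangle\big].
\end{equation}
If $O\geq0$ acts on at most $m$ sites, then the argument of $\widetilde{\mathbb{E}}$ is a nonnegative function of at most $bm\leq c_0V$ variables, and so $\Omega(O)\geq0$. The first two kinds of terms vanish on every $z(x)$, and $\widetilde{\mathbb{E}}$ vanishes on the third kind. Hence $\Omega(H)=0$, and~\eqref{eq:Omega} gives $\eta_{\mathcal{S}}\leq0$.

Since $w=O(m^{1/(D-1)})$, comparing with~\eqref{eq:hardenergy} proves the claimed bound. To make $n$ arbitrarily large, take disjoint translates of this instance and use the same $z(x)$ in each of them. The ground-state energies add, while $\Omega(H)$ remains zero. This completes the proof of Proposition~\ref{prop:hard}.

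\end{document}
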